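# The Wehrl Entropy of Weakly Disordered Lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical studies show that the phase-space entropy of Anderson eigenstates is enhanced at intermediate disorder, and the enhancement has been attributed to diffusion. We determine this entropy to leading order in the system size $L$, for Gaussian disorder of strength $W=L^{-a}$ in every dimension $d\ge2$. It equals $\chi(a)\ln L$ with an explicit piecewise linear function $\chi$. The enhancement starts when the scattering rate reaches the level spacing, and it reaches a plateau inside the ballistic regime. The ballistic–diffusive crossover leaves $\chi$ unchanged. We also prove delocalization in position and a Lorentzian bound in momentum, which locates the onset of plane-wave mixing at $W=L^{-d/2}$. The results hold for isotropic hopping if $a<3/4$, and for all $a>0$ if the hopping has a vanishingly small random anisotropy.

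**Keywords:** Anderson model, Wehrl entropy, ballistic regime, delocalization

---

A random potential of strength $W$ scatters a lattice particle at a rate of order $W^2$, so the mean free path is $l\sim W^{-2}$. A sample of side $L$ is ballistic for $l>L$. It is diffusive for $l<L$ until the localization length drops below $L$. Plane waves, however, are expected to mix as soon as the scattering rate exceeds the level spacing $L^{-d}$. For $d\ge2$ this happens long before $l$ has fallen to $L$ [1]. We ask which of these scales is visible in phase space.

Consider the torus $(\mathbb Z/L\mathbb Z)^d$ with $N=L^d$ sites. Let $\phi$ be the normalized periodization of $e^{-|x|^2/4\sigma^2}$ with $\sigma^2=L/4\pi$. The coherent state $|x_0,k_0\rangle$ has wave function $e^{ik_0x}\phi(x-x_0)$, where $k_0\in(2\pi/L)\mathbb Z^d$ modulo $2\pi$. The Husimi density of a normalized state is $\rho_{\rm H}=|\langle x_0,k_0|\psi\rangle|^2$. Its Wehrl entropy and inverse participation ratio are

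$$S_{\rm H}=-\frac1N\sum_{x_0,k_0}\rho_{\rm H}\ln\rho_{\rm H},\qquad I_{\rm H}=\frac1N\sum_{x_0,k_0}\rho_{\rm H}^2 .\tag{1}$$

Weinmann, Kohler, Ingold and Hänggi [2] computed $S_{\rm H}$ on a $30\times30$ lattice and identified its enhancement with the diffusive regime. Wobst et al. [3] drew the same conclusion from $I_{\rm H}$ in two and three dimensions.

The rigorous work closest to ours concerns position space and $l\ll L$. Black, Drogin and Hernández [4] proved delocalization somewhat beyond the length $l$ for $d\ge2$. Building on a preprint of OpenAI [5], Yang and Yin [6] proved complete delocalization, quantum unique ergodicity and GOE statistics for $d\ge3$ and $L^{-1/2+\epsilon}\le W\le L^{-\epsilon}$. For a two-dimensional torus perturbed by a full GUE matrix, Mészáros and Virág [7] found the threshold at which plane waves mix, and asked whether a diagonal perturbation has the same threshold. We know of no earlier proof of a scaling law for (1) in the metallic range, or of eigenstate mixing by a diagonal potential throughout the ballistic range.

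The Hamiltonian is

$$H=H_0+W\sum_n v_n|n\rangle\langle n|,\qquad H_0=-\sum_n\sum_{j=1}^d t_j\big(|n\rangle\langle n+e_j|+|n+e_j\rangle\langle n|\big),\tag{2}$$

with independent standard Gaussians $v_n$ and $W=L^{-a}$. The dispersion relation is $\varepsilon(k)=-2\sum_jt_j\cos k_j$. We treat two cases.

* **Case A:** all $t_j=1$, and $0<a<3/4$.
* **Case B:** the $t_j$ are uniform on $[1,1+1/\ln L]$, independent of each other and of $v$, and $a>0$ is arbitrary.

Define

$$\chi(a)=\begin{cases}d-2a,&0<a\le 1/4,\\ d-1/2,&1/4\le a\le (d+1)/4,\\ 3d/2-2a,&(d+1)/4\le a\le d/2,\\ d/2,&a\ge d/2.\end{cases}\tag{3}$$

**Theorem.** *Let $d\ge2$ and $\kappa>0$, and assume case A or B. With probability tending to one as $L\to\infty$, all but $o(N)$ eigenstates $\psi$ satisfy*

$$|S_{\rm H}-\chi(a)\ln L|\le\kappa\ln L,\qquad |\ln I_{\rm H}+\chi(a)\ln L|\le\kappa\ln L .\tag{4}$$

*If $E_\psi$ is the eigenvalue and $\Gamma_0=W^2+1/N$, these states also satisfy, for all $n$ and $k$,*

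$$|\psi(n)|^2\le\frac{L^\kappa}N,\qquad|\hat\psi(k)|^2\le\frac{L^\kappa}N\,\frac{\Gamma_0}{(\varepsilon(k)-E_\psi)^2+\Gamma_0^2}.\tag{5}$$

*The Shannon entropy of $|\hat\psi(k)|^2$ differs from $\max(d-2a,0)\ln L$ by at most $\kappa\ln L$.*

The branches of (3) have a simple meaning. For $a<d/2$ an eigenstate contains about $W^2N$ plane waves. The Husimi density resolves momenta only to $L^{-1/2}$, which divides the Fermi surface into $L^{(d-1)/2}$ cells. The entropy grows with $W$ until all cells are occupied, at $a=(d+1)/4$. It grows again once the shell thickness $W^2$ exceeds the resolution, at $a=1/4$.

The crossover $l=L$ lies at $a=1/2$, inside the plateau. In two dimensions, ballistic samples with $1/2<a<3/4$ thus have the same leading entropy $\frac32\ln L$ as diffusive samples with $1/4<a<1/2$.

The proof switches on the potential by a Brownian flow along characteristics, as in [8]. The choice of observables for this flow, a fourth moment and the inverse of a weighted Laplacian, comes from [5] as explained in [6]. The fourth moment already appears in [4]. To enter the ballistic regime, we control the discrete Fermi shell at widths far below $1/L$, and we compare the flow with its exact finite-size deterministic counterpart. We then pass to plane waves and coherent states. No result of [4–6] is assumed.

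It suffices to treat small $\kappa$ and to obtain errors $O(\kappa)$ in the exponents. We write $\lesssim$ for a bound up to a constant and $\prec$ for a bound up to a power of $\ln L$. "With overwhelming probability" means that the failure probability is smaller than every power of $1/L$. Distances are taken on the torus. Put

$$\eta=L^\kappa/N,\qquad\Gamma=W^2+\eta,\qquad X=\min(\Gamma^{-1},L^{1/2})+L^{-d/2}\Gamma^{-1}.\tag{6}$$

Then $N/X=L^{\chi(a)+O(\kappa)}$.

We begin with the clean lattice. Let $M(w)=(H_0-w)^{-1}$, with entries $M_y=M_{0y}$, symbol $M(k)=(\varepsilon(k)-w)^{-1}$ and diagonal value $m(w)=M_{00}$. Let $\nu_w$ be the measure with weight $\operatorname{Im}M(k)/N$ at each $k$. Put $g(k)=|\hat\phi(k)|^2$, so that $\sum_kg(k)=1$ and $g(k)\lesssim L^{-d/2}e^{-cL|k|^2}$.

Let $\varrho$ be the density of states of the isotropic infinite lattice. Fix a finite union $\mathcal I$ of closed intervals in $(-2d,2d)$ that avoids $0$ and the critical values $2d-4j$. Constants may depend on $d,a,\kappa,\mathcal I$.

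**Lemma 1.** *There is $c_0>0$ such that, with $\delta=L^{-c_0}$, the following holds for all $E\in\mathcal I$ outside a set of measure $o(1)$. In case B it holds with probability $1-o(1)$ over the $t_j$.*

*The equation $w=E+i\eta+W^2m(w)$ has a solution with $\operatorname{Im}w\asymp\Gamma$ and $|w-E|\lesssim\Gamma$. Evaluate $M$ and $m$ there, put $\mu=\operatorname{Im}m$ and $s_*=\operatorname{Im}w/\mu$, and let $\omega$ be the measure with weights $|M(k)|/N$. Then:*

*(a) $\mu=\pi\varrho(E)+o(1)$, $\;s_*|m'(w)|=o(1)$, and $\nu_{E+i\gamma}(1)\lesssim1$ for all $\gamma\ge\Gamma$;*

*(b) $\omega(1)\prec1$, and every ball of radius $L^{-1/2}\ln L$ has $\omega$-mass at most $\delta^{16}$;*

*(c) $\sum_y|M_y|^4\le\delta^{16}/s_*$;*

*(d) $\mathcal L_0(q):=\sum_y|M_y|^2(1-\cos qy)\gtrsim s_*^{-1}\min(1,|q|^2/s_*^2)$;*

*(e) $N^{-1}\sum_{k_0}\big(\sum_kg(k-k_0)|M(k)|\big)^2\prec L^\kappa X$.*

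We take $c_0$ small enough that also $\Gamma\le\delta^{17}$ and $L^{-\kappa}\le\delta^{17}$.

**Proof.** *Time integrals.* The free propagator is $K_T(y)=\prod_j\theta_{t_jT}(y_j)$, with $\theta_T(y)=L^{-1}\sum_ke^{iky+2iT\cos k}$. For every interval $J$, and for $T\ge1$, respectively,

$$\int_J|\theta_T(y)|^2dT\prec1+|J|/L,\qquad|\theta_T(y)|\prec T^{-1/3}+T^{1/2}/L.\tag{7}$$

For the first bound, expand the square. At most $2L$ pairs have $\cos k=\cos k'$. Over the other pairs, the product formula for $\cos k-\cos k'$ gives $\sum|\cos k-\cos k'|^{-1}\lesssim(L\ln L)^2$. For the second bound, apply van der Corput's second-derivative test [9] on the dyadic arcs $|\cos k|\asymp\lambda\ge T^{-1/3}$, and estimate the remaining terms trivially.

Let $g_1$ be the one-dimensional factor of $g$, and let $\check g_1(y)=\sum_kg_1(k)e^{iky}\lesssim e^{-cy^2/L}$. Define

$$\Theta(T)=\sum_y\check g_1(y)^2|\theta_T(y)|^2\le1 .$$

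By (7), $\int_J\Theta\prec L^{1/2}+|J|L^{-1/2}$. Put $\gamma_0=\Gamma/\ln L$. We claim that for some $\beta_0\in(0,1/3]$, and in case B after averaging over the $t_j$,

$$\int_{L/10}^\infty e^{-2\gamma_0T}|K_T(y)|^2dT\lesssim L^{-\beta_0},\qquad\int_0^\infty e^{-2\gamma_0T}\prod_j\Theta(t_jT)\,dT\prec X.\tag{8}$$

In both cases, the times $T\le L$ contribute $\prec\min(\Gamma^{-1},L^{1/2})$ to the second integral.

In case B, averaging over $t_j$ is averaging over a time interval of length $T/\ln L$. For $T\ge L/10$, each factor $|\theta|^2$ therefore has mean $\prec L^{-1}$, and each factor $\Theta$ has mean $\prec L^{-1/2}$. Since $N\Gamma\ge L^\kappa$, this proves (8).

In case A, only times $T\le\Gamma^{-1}\ln^3L\le L^{3/2-c}$ matter. Apply the two bounds in (7) to two different factors of $K$. A dyadic block at $T\ge L/10$ then contributes $\prec T^{1/3}/L+T^2/L^3$ to the first integral, as required.

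For the second integral, expand $\check g_1^2$ in a Fourier series. Its coefficients are $\lesssim L^{-1/2}e^{-cLq^2}$. For $|q|\le L^{-1/2}\ln L$ we have $T|q|\ll L$, and the Jacobi–Anger expansion gives

$$\sum_ye^{iqy}|\theta_T(y)|^2=J_0\big(4T\sin(q/2)\big)+O(e^{-cL}).$$

Since $|J_0(x)|\lesssim|x|^{-1/2}$, it follows that $\Theta(T)\lesssim L^{1/4}T^{-1/2}$. A dyadic block at $T\ge L$ thus contributes $\prec L^{1/4}T^{-1/2}\cdot TL^{-1/2}\le L^{1/2}$. The whole integral is also at most $1/2\gamma_0$. This proves (8).

*Equidistribution on the Fermi surface.* A superscript $\infty$ refers to $\mathbb Z^d$ with the same hopping. For $T\le L/10$ and $|y|\le L/4$, the method of images shows that $K_T(y)-K_T^\infty(y)$ is exponentially small. The uniform Bessel bound $|J_n(x)|\lesssim x^{-1/3}$ gives $|K_T^\infty(y)|^2\lesssim T^{-4/3}$. Plancherel's theorem in time and (8) therefore yield

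$$\int|M_y-M_y^\infty|^2(E+i\gamma_0)\,dE\lesssim L^{-\beta_0}.$$

The nontangential maximal function of a Hardy-space $H^2$ function is bounded in $L^2$ [10]. Put $R=L^{\beta_0/8d}$. By Markov's inequality, for all $E$ outside a set of measure $o(1)$,

$$|M_y(w)-M_y^\infty(w)|\le L^{-\beta_0/4}\quad\text{for }|y|_\infty\le R\tag{9}$$

throughout the cone $\operatorname{Im}w\ge2\gamma_0$, $|\operatorname{Re}w-E|\le A\operatorname{Im}w$. Here $A$ is a large constant.

The function $m^\infty$ is bounded in this cone and Hölder continuous up to $\mathcal I$, uniformly in the hopping. Put $w_0=E+i\eta+W^2m^\infty(E+i0)$. By (9), $m(w)=m^\infty(E+i0)+o(1)$ on the disc $|w-w_0|\le\frac34\operatorname{Im}w_0$. Cauchy's estimate gives $m'=o(1/\Gamma)$ on the concentric disc of radius $\frac12\operatorname{Im}w_0$. The map $w\mapsto E+i\eta+W^2m(w)$ is a contraction of this smaller disc. This gives the solution $w$, and (a) follows.

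Write $p_\gamma(k)=\gamma/((\varepsilon(k)-E)^2+\gamma^2)$. Since $|M(k)|\asymp(|\varepsilon(k)-E|+\Gamma)^{-1}$, we have $|M(k)|\lesssim\sum_\gamma p_\gamma(k)$, with dyadic $\gamma\in[\Gamma,1]$. Hence $\omega(1)\prec1$. Comparison with $p_\gamma$ also gives, for $\gamma\ge\Gamma$,

$$\nu_w\{|\varepsilon-E|>\gamma\}\lesssim\Gamma/\gamma,\qquad\#\{k:|\varepsilon(k)-E|\le\gamma\}\lesssim N\gamma.\tag{10}$$

By Plancherel's theorem in space and time, the integral over $E$ of $N^{-1}\sum_{k_0}(g*p_\gamma)(k_0)^2$ is at most $2\pi$ times the second integral in (8). Markov's inequality gives (e), after removing another set of measure $o(1)$.

Let $\lambda_E$ be the surface measure on $\{\varepsilon=E\}$ with density $(2\pi)^{-d}|\nabla\varepsilon|^{-1}$. Choose $\beta\le\beta_0/32d$ with $\Gamma\le L^{-4\beta}$. Suppose $|F|\le1$ and $F$ has Lipschitz constant $O(L^\beta)$. Then for every $w'$ in the cone with $\operatorname{Im}w'\le L^{-3\beta}$,

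$$\nu_{w'}(F)=\pi\lambda_E(F)+O(L^{-\beta}).\tag{11}$$

To see this, approximate $F$ by its Fejér mean of degree $R$. By (9), $\nu_{w'}$ may then be replaced by its infinite-lattice version. That version gives the Poisson integral of $E'\mapsto\lambda_{E'}(F)$, a function with Lipschitz constant $O(L^\beta)$ near $\mathcal I$.

We can now estimate the $\omega$-mass of a ball of radius $L^{-2\beta}$. Use $|M(k)|\lesssim L^{3\beta}+\sum_{\gamma\le L^{-3\beta}}p_\gamma(k)$, and apply (11) to a bump function of radius $2L^{-\beta}$. The result is

$$\omega(\text{ball of radius }L^{-2\beta})\prec L^{3\beta-2d\beta}+L^{-\beta}\lesssim L^{-\beta}.\tag{12}$$

This proves (b).

*Absence of nesting.* Put $\Delta_q(k)=\varepsilon(k+q)-\varepsilon(k)$. It has the form $\sum_j(b_j\sin k_j+b_j'\cos k_j)$ with $|(b,b')|\asymp|q|$. For isotropic hopping and $E\ne0$, no nonzero function of this form vanishes on an open piece of $\{\varepsilon=E\}$.

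Indeed, use the variables $x_j=\cos k_j$, whose sum is $-E/2$. Vary $x_i=x$ and $x_j=c-x$ with the others fixed. We may take $c\ne0$. The functions $1$, $x$, $\sqrt{1-x^2}$ and $\sqrt{1-(c-x)^2}$ are linearly independent, because each root has a branch point that the other lacks. Vanishing thus forces all $b_j=0$ and all $b_j'$ equal. The function is then $-b_1'E/2$, so $b'=0$.

By analyticity, at every point of the surface some tangential derivative of finite order is nonzero. This persists under small changes of $E$, the hopping and the normalized coefficients. Compactness and the one-dimensional van der Corput sublevel estimate give $\lambda_E\{|\Delta_q|\le\zeta|q|\}\lesssim\zeta^\alpha$ for some $\alpha\in(0,1]$, uniformly in $q\ne0$. By (11),

$$\nu_w\{|\Delta_q|\le\zeta|q|\}\lesssim\zeta^\alpha\qquad(\zeta\ge L^{-\beta}).\tag{13}$$

For (d), Parseval's identity gives

$$\mathcal L_0(q)=\frac1{2N}\sum_k|M(k+q)-M(k)|^2=\frac1{2\operatorname{Im}w}\,\nu_w\!\left(\frac{\Delta_q^2}{|\varepsilon(k+q)-w|^2}\right).$$

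By (10) and (13), a set of $\nu_w$-mass at least $\mu/2$ has both $|\varepsilon(k)-w|\lesssim\Gamma$ and $|\Delta_q|\gtrsim|q|$. This proves (d).

For (c), put $r(q)=N^{-1}\sum_k|M(k)M(k+q)|$. Then

$$r(q)\le1/s_*,\qquad N^{-1}\sum_qr(q)\prec1,\qquad\sum_y|M_y|^4\le N^{-1}\sum_qr(q)^2 .$$

By (12), the terms with $|q|\le L^{-2\beta}$ contribute $\prec L^{-\beta}/s_*$.

For larger $q$, split the sum defining $r(q)$. Where $|\Delta_q|>L^{-\beta}|q|$, one of the two factors is at most $2L^{3\beta}$. On the rest, use Cauchy–Schwarz and (13). This gives $s_*r(q)\prec\Gamma L^{3\beta}+L^{-\alpha\beta/2}$. Statement (c) follows for small $c_0$. ∎

We now add the disorder, keeping the hopping fixed.

**Lemma 2.** *Let $E$ be as in Lemma 1 and $G=(H-E-i\eta)^{-1}$. With overwhelming probability, $\max_{x,y}|G_{xy}-M_{xy}|\le\delta^3$. Suppose a fixed vector $\varphi$ and a number $Y>0$ satisfy*

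$$\operatorname{Im}\langle\varphi|M|\varphi\rangle\le Y,\qquad\|M\varphi\|_\infty^2\le\delta^2Y .$$

*Then $\operatorname{Im}\langle\varphi|G|\varphi\rangle\le2Y$ with overwhelming probability.*

**Proof.** *The flow.* Let $B_n(s)$ be independent standard Brownian motions. For $0\le s\le W^2$ put

$$G=(H_0+\operatorname{diag}B(s)-w+sm)^{-1},\qquad\tau=s_*-s .$$

Thus $G=M$ at $s=0$, and at $s=W^2$ it has the required law. The spectral parameter has imaginary part $\mu\tau\ge\eta$, so $\int ds/\tau\lesssim\ln L$. With $D=\operatorname{diag}(G_{xx}-m)$, Itô's formula gives

$$dG=-G\,(\operatorname{diag}dB)\,G+GDG\,ds.\tag{14}$$

We use the following martingale bound [11]. Suppose $Z=\int\sum_nA_ndB_n$ has size at most $N\times N$, and both $\|\sum A_nA_n^*\|$ and $\|\sum A_n^*A_n\|$ are at most a deterministic rate $V(s)$. Then with overwhelming probability,

$$\sup_{s'\le s}\|Z(s')\|\le\ln L\,\Big(\int_0^sV\Big)^{1/2}.\tag{15}$$

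Indeed, after Hermitian dilation, $\operatorname{Tr}\exp(\lambda Z-\frac12\lambda^2\int V)$ is a supermartingale. We apply (15) to stopped processes, at dyadic values of $\tau$.

The matrix $G$ is symmetric. Write $G_n$ for its $n$th column and $\circ$ for the entrywise product. Define

$$P_{xy}=|G_{xy}|^2,\qquad Q_{xy}=G_{xy}^2,\qquad\Phi_x=\sum_y|G_{xy}|^4 .$$

Let $\mathcal L$ be the weighted Laplacian with quadratic form

$$\mathcal E(f)=\tfrac12\sum_{x,y}P_{xy}(f_x-f_y)^2$$

on real vectors. On vectors of mean zero put $U=\tau^{-2}\mathcal L^{-1}$.

*Deterministic counterparts.* Let $Q_0$ be the initial value of $Q$, and put $\bar Q=Q_0(1-sQ_0)^{-1}$, so that $\partial_s\bar Q=\bar Q^2$. The symbol of $Q_0$ is $N^{-1}\sum_kM(k)M(k+q)$, of modulus at most $1/s_*$. Since $\operatorname{Im}M(k)>0$, its real part is at most

$$N^{-1}\sum_k(\operatorname{Re}M(k))^2=\tfrac12(s_*^{-1}+\operatorname{Re}m')\le3/(4s_*).$$

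Hence $\|\bar Q\|\le4/s_*$.

For $q\ne0$ define the Fourier multipliers

$$u(q)=\frac1{s_*^2\mathcal L_0(q)}-\frac1{s_*},\qquad\bar U=u+\frac1\tau,\qquad\bar{\mathcal L}=\frac1{\tau+\tau^2u},$$

and put $\bar{\mathcal L}(0)=0$. Since $\mathcal L_0\le2/s_*$, we have $u\ge-1/(2s_*)$. It follows that $\bar U\ge1/(2\tau)$ and $\mathcal L_0\le\bar{\mathcal L}\le2/\tau$.

By (d), there is a constant $K\ge1$ such that $u(q)\le Ks_*/|q|^2$ on the set $\mathcal S=\{q:u(q)>K/s_*\}$. For $d\ge2$ we have $N^{-1}\sum_{q\ne0}|q|^{-2}\lesssim\ln L$. Therefore

$$N^{-1}\sum_{q\in\mathcal S}u(q)\le\delta^{16}.\tag{16}$$

*Stopping conditions.* Stop the flow when equality is first reached in one of

$$\max_{x,y}|G_{xy}-M_{xy}|\le\delta^3,\quad\max_x\Phi_x\le\frac{\delta^8}\tau,\quad\|Q-\bar Q\|\le\frac\delta\tau,\quad\|\bar U^{-1/2}U\bar U^{-1/2}-1\|\le\delta.\tag{17}$$

All four inequalities are strict at $s=0$. We will improve each by a power of $\delta$. By continuity, the flow then reaches $s=W^2$ with overwhelming probability.

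Before the stopping time, Ward's identity $G^*G=\operatorname{Im}G/(\mu\tau)$ and interpolation give

$$\|G_n\|_2^2=\frac{1+O(\delta^3)}\tau,\qquad\|G\|\lesssim\tau^{-1},\qquad\|G\|_{2\to4}=\|G\|_{4/3\to2}\lesssim\tau^{-3/4}.\tag{18}$$

We will also use that, for each entry,

$$|G_{xy}|\le2\max(\delta^3,|M_{xy}|).\tag{19}$$

*The matrix $Q$.* From (14),

$$dQ=\big(Q^2+2G\circ(GDG)\big)ds-2\sum_nA_ndB_n,\qquad A_n=\operatorname{diag}(G_n)\,G\operatorname{diag}(G_n).$$

The row sums of $|G\circ(GDG)|$ are $O(\delta^3\tau^{-2})$ by Cauchy–Schwarz, and so is its norm. Each $A_n$ is symmetric, and for any vector $f$,

$$\sum_n\|A_nf\|_2^2\le\max_n\|G_n\|_4^2\;\|G\|_{2\to4}^2\sum_n\|G_n\circ f\|_2^2\lesssim\delta^4\tau^{-3}\|f\|_2^2 .$$

The martingale is therefore $\prec\delta^2/\tau$. Moreover, $\|Q^2-\bar Q^2\|\le(8/s_*+\delta/\tau)\|Q-\bar Q\|$, and this coefficient has bounded integral. Gronwall's inequality gives $\|Q-\bar Q\|\prec\delta^2/\tau$.

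*The entries of $G$.* The martingale part of $G_{xy}$ has rate $\sum_nP_{xn}P_{ny}\le\delta^8/\tau$, so it is $\prec\delta^4$. Regarded as a vector, the diagonal $D$ has drift $QD$.

Interpolate between $\|Q\|_{\infty\to\infty}\lesssim1/\tau$ and $\|Q\|\le4/s_*+\delta/\tau$. This gives

$$\|Q\|_{p\to p}\lesssim\tau^{-1}\big((\tau/s_*)^{2/p}+\delta^{2/p}\big).$$

For fixed $p$ the right side has bounded integral. Choose $p$ with $N^{1/p}\le\delta^{-1/2}$. Gronwall's inequality in $\ell^p$ gives $\|D\|_\infty\prec\delta^{7/2}$. Since $|(GDG)_{xy}|\lesssim\|D\|_\infty/\tau$, we obtain $|G_{xy}-M_{xy}|\prec\delta^{7/2}$.

*The fourth moment.* Fix $x$ and put $f_y=P_{xy}\overline{G_{xy}}$. By (19), (b) and (c), $\|f\|_2^2\prec\delta^{14}/\tau$. The martingale part of $d\Phi_x$ is $-4\operatorname{Re}\sum_nG_{xn}(Gf)_ndB_n$. Its rate is at most

$$16\|G_x\|_4^2\|Gf\|_4^2\prec\delta^{18}\tau^{-3},$$

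so this martingale is $\prec\delta^9/\tau$. The drift from $GDG$ is at most $4\delta^3\|G_x\|_2\|G\|\|f\|_2\prec\delta^{10}\tau^{-2}$. The Itô correction is at most $6(P^3)_{xx}$.

To bound the last term, note that $P+\mathcal L$ is diagonal with entries $\|G_n\|_2^2$. Thus (17) and (18) give, as quadratic forms,

$$P\le\tau^{-1}-\bar{\mathcal L}+C\delta/\tau .$$

The symbol of $\tau^{-1}-\bar{\mathcal L}$ is $1/\tau$ at $q=0$. Elsewhere it equals $u/(1+\tau u)$, which is at most $u$ on $\mathcal S$ and at most $K/s_*$ off $\mathcal S$. Test this on the $x$th column of $P$, which has $\ell^1$ norm $O(1/\tau)$ and squared $\ell^2$ norm $\Phi_x$. Using (16) and $1/(N\tau)\lesssim\delta^{16}$, we find

$$(P^3)_{xx}\lesssim(s_*^{-1}+\delta/\tau)\Phi_x+\delta^{16}\tau^{-2}.$$

Gronwall's inequality and (c) give $\Phi_x\prec\delta^9/\tau$.

*The Laplacian.* Regarding $f$ as a multiplication operator, we have $2\mathcal E(f)=\|[f,G]\|_{\rm HS}^2$. The identity $[f,GDG]=[f,G]DG+GD[f,G]$ shows that the drift of $\mathcal E(f)$ caused by $GDG$ is $O(\delta^3/\tau)\mathcal E(f)$. The Itô correction is

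$$\tfrac12\sum_{x,y}(P^2)_{xy}(f_x-f_y)^2=\sum_n\|G_n\|_2^2\sum_xP_{nx}(f_x-f_n)^2-\|\mathcal Lf\|_2^2 .$$

Together with (18), this gives

$$d\mathcal L=\big(2\mathcal L/\tau-\mathcal L^2+\mathcal R\big)ds-\sum_n\mathcal J_ndB_n,\qquad\pm\mathcal R\le C\delta^3\mathcal L/\tau,\tag{20}$$

where $\mathcal J_n$ has the bilinear form

$$\mathcal J_n(f,h)=\operatorname{Re}\sum_{x,y}\overline{G_{xy}}G_{xn}G_{ny}(f_x-f_y)(h_x-h_y).$$

We claim that on vectors of mean zero, $\tilde{\mathcal J}_n=\mathcal L^{-1/2}\mathcal J_n\mathcal L^{-1/2}$ satisfies

$$\Big\|\sum_n\tilde{\mathcal J}_n^2\Big\|\lesssim\delta^4/\tau.\tag{21}$$

Put $\xi_n=(f-f_n)\circ G_n$, so that $\sum_n\|\xi_n\|_2^2=2\mathcal E(f)$. Replace $f$ by $f-f_n$ in $\mathcal J_n$ and expand the product. Ward's identity gives $|(G^*G)_{xn}|\lesssim|G_{xn}|/\tau$, and hence

$$|\mathcal J_n(f,h)|\lesssim\tau^{-1}\|\xi_n\circ h\circ G_n\|_1+\|\xi_n\|_2\|G^*(h\circ G_n)\|_2.\tag{22}$$

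Let $h$ have mean zero and $\mathcal E(h)\le1$, so that $\langle h,\bar{\mathcal L}h\rangle\le2$. Write $h=h'+h''$, where $h'$ contains the Fourier modes with $u(q)>K/\tau$. These modes lie in $\mathcal S$ and have $1/\bar{\mathcal L}\le2\tau^2u$. The other modes have $1/\bar{\mathcal L}\le(1+K)\tau$. By Cauchy–Schwarz and (16),

$$\|h'\|_\infty\lesssim\delta^8\tau,\qquad\|h''\|_2\lesssim\tau^{1/2}.$$

Insert both parts in (22). For the last term with $h''$, use (18) and $\|h''\circ G_n\|_{4/3}\le\|h''\|_2\|G_n\|_4$. We obtain

$$\sup_{\mathcal E(h)\le1}|\mathcal J_n(f,h)|\lesssim\tau^{-1/2}\big(\delta^2\|\xi_n\|_2+\|\xi_n\circ G_n\|_2\big).\tag{23}$$

By (19),

$$\sum_n\|\xi_n\circ G_n\|_2^2\lesssim\delta^6\mathcal E(f)+\sum_{x,n}|M_{xn}|^4(f_x-f_n)^2 .$$

The Combes–Thomas bound $|M_y|\lesssim\Gamma^{-1}e^{-c\Gamma|y|}$ [12] makes distances beyond $\Gamma^{-1}\ln^2L$ negligible. With (c) and (d) it gives

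$$\sum_y|M_y|^4(1-\cos qy)\prec\delta^{16}s_*^{-1}\min(1,|q|^2/s_*^2)\lesssim\delta^{16}\mathcal L_0(q).$$

Since $\mathcal L_0\le\bar{\mathcal L}\le2\mathcal L$, we conclude that $\sum_n\|\xi_n\circ G_n\|_2^2\lesssim\delta^6\mathcal E(f)$. Squaring (23) and summing over $n$ proves (21).

Now apply Itô's formula to $U=\tau^{-2}\mathcal L^{-1}$. The term $2\mathcal L/\tau$ in (20) cancels the derivative of $\tau^{-2}$. The term $-\mathcal L^2$ produces $\tau^{-2}ds=d\bar U$. What remains is

$$d(U-\bar U)=U^{1/2}\Big(\mathcal R'ds+\sum_n\tilde{\mathcal J}_ndB_n\Big)U^{1/2},\qquad\|\mathcal R'\|\lesssim\delta^3/\tau .$$

Let $s_1$ be the end of a time block on which $\tau$ decreases by at most a factor two. Conjugate this equation by $\bar U(s_1)^{-1/2}$. Because $\bar U$ increases with time, $U(s)\le2\bar U(s_1)$ at all earlier times. By (15) and (21), the conjugated integral is $\prec\delta^2$. Within the block we have $\bar U(s_1)\le3\bar U(s)$. Therefore $\|\bar U^{-1/2}U\bar U^{-1/2}-1\|\prec\delta^2$.

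All four bounds in (17) have been improved, which proves the first assertion.

*Test vectors.* Add the stopping conditions

$$\operatorname{Im}\langle\varphi|G|\varphi\rangle\le2Y,\qquad\|G\varphi\|_\infty\le2\delta Y^{1/2}.$$

Ward's identity gives $\|G\varphi\|_2^2=\|G^*\varphi\|_2^2\lesssim Y/\tau$.

The component $(G\varphi)_x$ has drift $O(\delta^3Y^{1/2}/\tau)$ and martingale rate at most $\|G_x\|_4^2\|G\varphi\|_2\|G\varphi\|_\infty\lesssim\delta^5Y/\tau$. Its total change is thus $\prec\delta^{5/2}Y^{1/2}$.

The quantity $\langle\varphi|G|\varphi\rangle$ has drift $O(\delta^3Y/\tau)$ and martingale rate at most $\|G\varphi\|_\infty^2\|G^*\varphi\|_2^2\lesssim\delta^2Y^2/\tau$. Its total change is $\prec\delta Y$. With overwhelming probability, neither new threshold is reached. ∎

**Proof of the Theorem.** We apply Lemma 2 to two families of vectors.

For a plane wave $k$, take $Y=\operatorname{Im}M(k)$. Then $\|M\varphi\|_\infty^2=Y/(N\operatorname{Im}w)\le\delta^2Y$.

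For a coherent state, take $Y=Y(k_0):=\sum_kg(k-k_0)|M(k)|$, which is bounded below by a positive constant. Up to a negligible tail, $\hat\varphi$ is supported within $L^{-1/2}\ln L$ of $k_0$. Cauchy–Schwarz and (b) give $\|M\varphi\|_\infty^2\lesssim\delta^{16}Y$.

Let $\mathcal G$ be the set of energies from Lemma 1 at which Lemma 2 holds for all these $N+N^2$ vectors. By Fubini's theorem, $|\mathcal I\setminus\mathcal G|\to0$ in probability. On $\mathcal G$ we have $N^{-1}\operatorname{Im}\operatorname{Tr}G=\pi\varrho(E)+o(1)$. Hence

$$\sum_\psi\int_{\mathcal G}\frac{\eta\,dE}{(E_\psi-E)^2+\eta^2}=\pi N\Big(\int_{\mathcal I}\varrho+o(1)\Big).$$

Each eigenvalue contributes at most $\pi$. One farther than $\eta\ln L$ from $\mathcal G$ contributes at most $2/\ln L$. So at least $N(\int_{\mathcal I}\varrho-o(1))$ eigenvalues lie within $\eta\ln L$ of some $E\in\mathcal G$. Since $\int_{\mathcal I}\varrho$ can be made arbitrarily close to one, it suffices to treat these eigenstates.

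For such a state, the spectral decomposition gives $|\langle\varphi|\psi\rangle|^2\prec\eta\operatorname{Im}\langle\varphi|G|\varphi\rangle$. Therefore

$$|\psi(n)|^2\prec\eta,\qquad|\hat\psi(k)|^2\prec\eta\operatorname{Im}M(k),\qquad\rho_{\rm H}(x_0,k_0)\prec\eta\,Y(k_0).\tag{24}$$

The first two bounds give (5). The third, together with (e), gives

$$I_{\rm H}\prec\eta^2\sum_{k_0}Y(k_0)^2\prec L^{3\kappa}X/N.\tag{25}$$

Write $\mathsf H$ for Shannon entropy. The weights $\rho_{\rm H}/N$ form a probability distribution with entropy $S_{\rm H}+\ln N$ and momentum marginal $g*|\hat\psi|^2$. Jensen's inequality and subadditivity give

$$-\ln I_{\rm H}\le S_{\rm H}\le\mathsf H(g*|\hat\psi|^2).\tag{26}$$

Let $\mathcal K=\{k:|\varepsilon(k)-E|\le L^{2\kappa}\Gamma\}$. By (10) and (24), this set has $O(L^{2\kappa}N\Gamma)$ points, and the mass of $|\hat\psi|^2$ outside it is $\prec L^{-\kappa}$. Combined with $\max|\hat\psi|^2\prec L^\kappa/(N\Gamma)$, this proves the assertion on $\mathsf H(|\hat\psi|^2)$.

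The same bound on the exterior mass holds for $g*|\hat\psi|^2$ and the $L^{-1/2}\ln L$-neighborhood of $\mathcal K$. We count this neighborhood in two ways: as a union of balls, and by (10) as a subset of a thicker shell. Its number of points is

$$\prec L^{2\kappa}\min\big(L^{d/2}N\Gamma,\;N(\Gamma+L^{-1/2})\big)\asymp L^{2\kappa}N/X .$$

The exterior mass contributes only $O(1)$ to the entropy. Thus (25) and (26) confine both $S_{\rm H}$ and $-\ln I_{\rm H}$ to $\ln(N/X)+O(\kappa\ln L)$. This proves (4). ∎

The strongly localized regime follows from known results. For fixed, sufficiently large $W$, one has $\mathbb E\sum_\psi|\psi(x)\psi(y)|\le Ce^{-c|x-y|}$ uniformly in $L$ [12]. With probability tending to one, every eigenstate is then negligible beyond distance $\ln^2L$ from its maximum. Hence $\rho_{\rm H}\prec L^{-d/2}$, and the position marginal is concentrated on $\prec L^{d/2}$ sites. The position version of (26) gives $S_{\rm H}=\frac d2\ln L+O(\ln\ln L)$.

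In conclusion, the enhancement observed in [2, 3] is of order $\ln L$, and its coefficient is given by (3). At this order the Wehrl entropy measures the mixing of plane waves, which begins deep in the ballistic regime, and it does not detect the onset of diffusion.

Three questions remain open here. Terms of order $o(\ln L)$ are not determined, and they may still register the crossover $l=L$. The proof uses Gaussian disorder, whereas [2] used a box distribution. Finally, exactly isotropic hopping with $a\ge3/4$ requires finer control of near-coincidences among sums of cosines, the arithmetic difficulty already met in [7].
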